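\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}_k}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title[Euler characteristic of crepant resolutions]{Euler characteristic of crepant resolutions of modular quotient singularities of finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Euler characteristic of a crepant resolution of $\mathbb A^n_k/G$ in characteristic $p$, for every small subgroup $G\subseteq\SL(n,k)$ of finite representation type. It is at most the number of indecomposable $kG$-modules, with equality exactly when the quotient by a Sylow $p$-subgroup also has a crepant resolution. This proves a conjecture of Fan together with its converse. We express the stringy Euler number as a sum over blocks, and show that a crepant resolution can exist only if $p^2\nmid\#G$. For groups with a normal $p$-complement and arbitrary Sylow subgroup, we reduce the computation of the Euler characteristic to $p$-groups.
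\end{abstract}

\maketitle

\section{Introduction}

Batyrev's form of the McKay correspondence \cite{Bat} says that, for a finite group $G\subseteq\SL(n,\mathbb C)$, a crepant resolution of $\mathbb C^n/G$ has Euler characteristic $\#\Conj(G)$, the number of conjugacy classes. This remains true in characteristic $p$ if $G$ is non-modular, that is, $p\nmid\#G$ (\cite{WY}, Section 5.2). It fails for modular groups, already in dimension three \cite{Yam}.

Let $k$ be algebraically closed of characteristic $p>0$, let $V=\mathbb A^n_k$, and let $G\subseteq\SL(n,k)$ be finite and small (without pseudo-reflections). We write $e(Y)$ for the compactly supported $\ell$-adic Euler characteristic, $\Ind(G)$ for the set of isomorphism classes of indecomposable $kG$-modules, and $l(G)$ for the number of simple ones. By Higman's theorem, $G$ is of finite representation type, meaning that $\Ind(G)$ is finite, if and only if its Sylow $p$-subgroups are cyclic. If such a group is modular, we put
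$$D_V:=\sum_j\binom{d_j}{2},$$
where the $d_j$ are the sizes of the Jordan blocks of an element of order $p$. The Euler characteristic has been computed for the following families.

\begin{thm}[Known results]\label{known}
Let $Y\to V/G$ be a crepant resolution.
\begin{enumerate}
\item (Yasuda \cite{Y14}, Corollary 6.21) If $G\cong C_p$, then $e(Y)=p$.
\item (Fan \cite{Fan}, Theorem 1.2) If $k=\overline{\FF}_p$ and $G\cong H\rtimes C_p$ with $H$ abelian and non-modular, then $e(Y)=\#\Conj(G)=\#\Ind(G)$.
\item (Tavernier--Yasuda \cite{TavY}) If $G\cong C_p\rtimes C_r$ with $p\nmid r$, then $e(Y)=rD_V/(D_V-p+1)$.
\end{enumerate}
\end{thm}

Fan proposed the following extension of (2).

\begin{conj}[\cite{Fan}, Conjecture 1.3]\label{fan}
Let $G$ be of finite representation type with Sylow $p$-subgroup $P$. If $Y\to V/G$ is a crepant resolution and $V/P$ also has one, then $e(Y)=\#\Ind(G)$.
\end{conj}

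We prove the conjecture and its converse, and compute $e(Y)$ with no assumption on $V/P$. Crepant resolutions are proper, but need not be projective.

\begin{thm}[Main theorem]\label{main}
Let $G\subseteq\SL(n,k)$ be a finite small group with cyclic Sylow $p$-subgroup $P\ne1$, and let $Y\to V/G$ be a crepant resolution.
\begin{enumerate}
\item We have $\#P=p$, $D_V\ge p$, and
$$e(Y)=l(G)+\frac{\#\Ind(G)-l(G)}{D_V-p+1}.$$
\item The following are equivalent: \textup{(a)} $e(Y)=\#\Ind(G)$; \textup{(b)} $V/P$ has a crepant resolution; \textup{(c)} $D_V=p$.
\item We have $e(Y)=\#\Conj(G)=\#\Ind(G)$ if and only if $G$ has a normal $p$-complement.
\end{enumerate}
In particular, Conjecture \ref{fan} is true.
\end{thm}

Thus each simple module contributes $1$ to $e(Y)$, and every other indecomposable module contributes $1/(D_V-p+1)$. The first half of the proof is a formula for the stringy Euler number $e_\st$, which needs no resolution. For a block $B$ of $kG$, let $P_B$ be a defect group and $l(B)$ the number of simple modules.

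\begin{thm}\label{stringy}
Let $G\subseteq\SL(n,\overline{\FF}_p)$ be a finite small group with cyclic Sylow $p$-subgroup $P\neq1$. The stringy point count of $V/G$ over $\FF_q$ is finite if and only if $D_V\ge p$. It is then a rational function of $q$, whose value at $q=1$ is
$$e_\st(V/G)=\sum_B l(B)\,e_\st(V/P_B).$$
The numbers $e_\st(V/P_B)$ are the products $\varepsilon_i$ in \eqref{mu}, where $\#P_B=p^i$. Moreover $e_\st(V/G)\le\#\Ind(G)$, with equality if and only if $\#P=D_V=p$.
\end{thm}

The underlying local computation extends those of Tanno--Yasuda \cite{TY} and Tanno \cite{Tan} for $C_{p^m}$, and of Tavernier--Yasuda \cite{TavY} for $C_p\rtimes C_r$. The second half of the proof excludes elements of order $p^2$. The closest earlier result here is the classification by Fan and Li \cite{FL} of the quotients $V/C_p$ with a projective crepant resolution.

We also extend Theorem \ref{known}(2) beyond finite representation type.

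\begin{thm}\label{nilp}
Let $G=H\rtimes P\subseteq\SL(n,k)$ be finite and small, where $H$ is any non-modular group and $P$ is any $p$-group. Let $Y\to V/G$ be a crepant resolution. For $g\in H$, let $P_g$ be a Sylow $p$-subgroup of $C_G(g)$. Then $V/P_g$ has a crepant resolution $Y_g$, and
$$e(Y)=\sum_{[g]}e(Y_g),$$
where $[g]$ runs over the conjugacy classes of $G$ contained in $H$.
\end{thm}

Section 2 recalls the wild McKay correspondence and counts indecomposable modules. Section 3 proves Theorem \ref{stringy}. Section 4 treats cyclic groups of order $p$ and $p^2$, and Section 5 completes the proof of the main theorem. Section 6 contains two examples and the proof of Theorem \ref{nilp}.

\section{Preliminaries}

The variety $X=V/G$ is normal and $\mathbb Q$-factorial, and the standard volume form $\omega$ of $V$ trivializes $K_X$. The discrepancy of a divisor over $X$ is the order of $\omega$ along it. A \emph{crepant divisor} is an exceptional divisor over $X$ of discrepancy $0$. Over a smooth variety, a divisor with centre of codimension $c$ has discrepancy at least $c-1$. So the exceptional prime divisors of a crepant resolution are exactly the crepant divisors.

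We use purity of the branch locus, and also \emph{van der Waerden purity}: the exceptional locus of a birational morphism to a normal $\mathbb Q$-factorial variety has pure codimension one.

\begin{lem}\label{spec}
Given crepant resolutions of the quotients of $V$ by some subgroups of $G$, there is a small embedding $G\subseteq\SL(n,\overline{\FF}_p)$, with the same Jordan types of $p$-elements, for which these quotients have crepant resolutions with the same Euler characteristics.
\end{lem}

\begin{proof}
Spread the data out over a finitely generated subring $A\subseteq k$. After localizing $A$, the ranks of the matrices $(g-1)^j$ are constant, and taking invariants commutes with base change, by generic freeness. We may also assume that each resolution is smooth over $A$, is proper and fibrewise birational over the quotient, has relative canonical sheaf generated by $\omega$, and has fibres of constant Euler characteristic. Now specialize along a homomorphism $A\to\overline{\FF}_p$.
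\end{proof}

Until the end of Section 4 we take $k=\overline{\FF}_p$. Let $r$ be the prime-to-$p$ part of $\#G$. Choose $q_0\equiv1\pmod r$ such that all data are defined over $\FF_{q_0}$, and let $q$ run over the powers of $q_0$. Let $K=\FF_q((t))$, with absolute Galois group $\Gamma$ and wild inertia group $W$. Let $\nu$ be the valuation with $\nu(t)=1$.

For a continuous homomorphism $\rho:\Gamma\to G$ cutting out a field $L$, the equivariant linear maps $V^*\to\mathcal O_L$ form a free $\mathcal O_K$-module of rank $n$. If $(\phi_i)$ is a basis of this module and $(x_j)$ is a basis of $V^*$, put
$$\bv(\rho):=\nu\bigl(\det(\phi_i(x_j))\bigr).$$
By unramified descent, $\bv(\rho)$ can be computed over $k((t))$ (see \cite{WY}).

\begin{thm}[Yasuda \cite{Y17}, Proposition 8.5]\label{mckay}
The stringy point count $\#_\st(V/G)$ over $\FF_q$ equals
$$F_G(q):=\frac1{\#G}\sum_{\rho:\Gamma\to G}q^{\,n-\bv(\rho)}.$$
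If $Y\to V/G$ is a crepant resolution, then $\#Y(\FF_q)=F_G(q)$.
\end{thm}

The second assertion is an instance of the invariance of $\#_\st$ under proper birational crepant morphisms. Its proof (\cite{Y17}, Section 4) uses only a local change of variables and the valuative criterion, so it does not need quasi-projectivity.

If a function of $q=q_0^j$ is a finite sum $\sum_\alpha c_\alpha\alpha^j$ with $\alpha\ne0$, the $c_\alpha$ are unique, and we denote their sum by $S$. For the function $\#Z(\FF_q)$ of a variety $Z$, the trace formula shows that the $c_\alpha$ are integers and $S=e(Z)$.

\begin{lem}\label{poly}
Suppose that $F_G\in\mathbb Q(q)$ and that $Y\to X=V/G$ is a crepant resolution. Then $F_G\in\ZZ[q]$ and $e(Y)=F_G(1)$. The coefficient of $q^{n-1}$ is the number of crepant divisors, and it is positive if $G\ne1$.
\end{lem}

\begin{proof}
A rational function with integer values at infinitely many integers is a polynomial. This gives the first claims. By Lang's theorem each equation $\mathrm{Frob}(x)=gx$ has $q^n$ solutions in $V$, so $\#X(\FF_q)=q^n$. If $Y$ has $c$ exceptional prime divisors, the Lang--Weil estimate then gives $\#Y(\FF_q)=q^n+cq^{n-1}+O(q^{n-3/2})$. If $G\neq1$, then $X$ is singular by purity of the branch locus, and $c>0$ by van der Waerden purity.
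\end{proof}

Suppose that the Sylow subgroup $P$ is cyclic of order $p^m$. Let $P_i$ be its subgroup of order $p^i$, and let $N_i=N_G(P_i)$, so that $N_0=G$.

\begin{prop}\label{ind}
We have $l(N_i)=\sum_{\#P_B\ge p^i}l(B)$, and
$$\#\Ind(G)=\sum_Bl(B)\,\#P_B=l(G)+\sum_{i=1}^m(p^i-p^{i-1})\,l(N_i).$$
\end{prop}

\begin{proof}
A block $B$ with cyclic defect group has $l(B)\,\#P_B$ indecomposable modules, and its Brauer correspondent has $l(B)$ simple modules \cite{Dade,Jan}. Each block of $N_i$ has some $P_j$ with $j\ge i$ as a defect group, and $N_j\subseteq N_i$. By Brauer's first main theorem, the blocks of $G$ and those of $N_i$ with defect group $P_j$ both correspond to the blocks of $N_j$ with defect group $P_j$. This gives the first formula, and the second follows.
\end{proof}

\section{The mass formula for finite representation type}

Keep the notation $P_i,N_i$. For $1\le i\le m$, let $\mathcal A_i$ be the multiset that contains $0,1,\dots,d-1$ for each Jordan block of size $d$ of a generator of $P_i$. We call its elements \emph{positions}. Write them in base $p$ as $a=\sum_{s=1}^ia_sp^{s-1}$, and put $D_i:=\sum_{a\in\mathcal A_i}a_1$. Thus $D_1=D_V$. Since $\mathcal A_{i-1}$ is obtained from $\mathcal A_i$ by $a\mapsto\lfloor a/p\rfloor$, we have
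\begin{equation}\label{digits}
\sum_{a\in\mathcal A_i}a_s=D_{i-s+1}.
\end{equation}
Define
\begin{equation}\label{mu}
\mu_c:=\sum_{j=0}^{c-1}\frac{p^{2j+1}+1}{p^j(p+1)}D_{c-j}-p^c+1,\qquad
\varepsilon_i:=\prod_{c=1}^i\Bigl(1+\frac{p-1}{\mu_c}\Bigr).
\end{equation}
In particular $\mu_1=D_V-p+1$ and $\varepsilon_0=1$.

\begin{lem}\label{mubig}
If $D_V\ge p$, then $\mu_c>1$ for $2\le c\le m$.
\end{lem}

\begin{proof}
The term $j=c-1$ of $\mu_c$ exceeds $p^c-p^c/(p+1)$. The multiset $\mathcal A_c$ contains $0,\dots,p^{c-1}-1$, so by \eqref{digits} each of the other $c-1$ terms is at least $p^{c-1}(p-1)/2$. This suffices unless $p=c=2$. In that case $D_1\ge2$ forces a block of size $4$ or two blocks of size $3$. Hence $D_2\ge2$ and $\mu_2=D_2+\frac32D_1-3\ge2$.
\end{proof}

As $W$ is a pro-$p$ group and $\Gamma/W$ has $p$-cohomological dimension $1$, we can write $\Gamma=W\rtimes\overline{\langle\tau,\varphi\rangle}$. Here $\tau$ generates tame inertia, and the defining relation is $\varphi\tau\varphi^{-1}=\tau^q$. Fix a primitive $r$-th root of unity $\zeta\in\FF_{q_0}$ and choose $\tau$ with $\tau(t^{1/r})=\zeta t^{1/r}$. For $0\le j<r$ put $\langle\zeta^j\rangle:=j/r$. The \emph{age} of a $p$-regular element on a representation is the sum of $\langle\xi\rangle$ over its eigenvalues $\xi$ on the dual.

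Fix $i\ge1$. The group $N_i$ acts on $P_i$ through a quotient of order prime to $p$, hence through a character $\chi$ with values in $\FF_p^\times\subseteq\ZZ_p^\times$. A homomorphism $\rho:\Gamma\to G$ with $\rho(W)=P_i$ amounts to the following data:
\begin{itemize}
\item a $p$-regular element $g=\rho(\tau)\in N_i$;
\item an element $g'=\rho(\varphi)\in C_{N_i}(g)$;
\item a continuous equivariant surjection $\psi:W\to P_i$, where $\tau$ and $\varphi$ act on $P_i$ by $\chi(g)$ and $\chi(g')$.
\end{itemize}
Let $u_1<\dots<u_i$ be the positive upper ramification jumps of $\rho$, and set
$$u_0=0,\quad w_s=u_s-pu_{s-1},\quad \gamma=\langle\chi(g)\rangle,\quad \kappa(u)=\lceil(1-1/p)u\rceil.$$
Call $w=(w_1,\dots,w_i)$ \emph{admissible} if $w_1\in\gamma+\ZZ$ is positive and a unit of $\ZZ_{(p)}$, and each other $w_s$ is $0$ or a positive integer prime to $p$. Let $|w|$ be the number of nonzero coordinates. The next lemma is a point-counting version of the description of such extensions by Obus and Pries \cite{OP}.

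\begin{lem}\label{count}
The tuple $w$ is always admissible. For given $g$, $g'$ and admissible $w$, the number of maps $\psi$ is $(1-q^{-1})^{|w|}q^{\kappa(u_1)+\dots+\kappa(u_i)}$.
\end{lem}

\begin{proof}
Let $K'=\FF_{q^r}((t^{1/r}))$ and let $U$ be its group of principal units. Put $U^{>u}=\{1+x:\nu(x)>u\}$. The action of $\Gamma$ on $P_i$ factors through $\Delta=\mathrm{Gal}(K'/K)$, whose order is prime to $p$. Let $A$ be the group of continuous characters $U\to\mathbb Q_p/\ZZ_p$ that are $\Delta$-equivariant for the action on the target by $\chi$. Local class field theory identifies the maps $\psi$ with the elements of order $p^i$ of $A$. The jump $u_s$ is the conductor of $p^{i-s}\psi$, that is, the least $u$ such that this character kills $U^{>u}$.

The graded piece of $U$ at level $j$ is $\FF_{q^r}t^j$. Its $\chi$-part has $q$ elements if $j\in\gamma+\ZZ$, and is zero otherwise. So the subgroup $A_u\subseteq A$ of conductor at most $u$ has order $q^{\#((\gamma+\ZZ)\cap(0,u])}$. The map $x\mapsto x^p$ embeds $U/U^{>u/p}$ in $U/U^{>u}$. Dually, multiplication by $p$ maps $A_u$ onto $A_{u/p}$.

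Consequently, a character of conductor $u_{s-1}$ has no $p$-th root in $A_u$ if $u<pu_{s-1}$, and has $q^{c(u)}$ such roots otherwise, where
$$c(u)=\#\bigl((\gamma+\ZZ)\cap(u/p,u]\bigr).$$
For $u\in\gamma+\ZZ$ we have $c(u)=\kappa(u)$. Since $(p-1)\gamma\in\ZZ$, multiplication by $p$ maps $\gamma+\ZZ$ onto its subset of non-units of $\ZZ_{(p)}$. Thus $c(u)$ counts the units in $(\gamma+\ZZ)\cap(0,u]$. It follows that the number of roots of conductor exactly $u_s$ is $q^{\kappa(u_s)}$ if $u_s=pu_{s-1}$, is $(1-q^{-1})q^{\kappa(u_s)}$ if $u_s>pu_{s-1}$ is a unit in $\gamma+\ZZ$, and is zero otherwise. Multiply these numbers over $s$, noting that $u_1>0$.
\end{proof}

Let $\sigma$ generate $P_i$. As conjugation by $g$ is semisimple on $kP_i$, there is an element $\delta\in kP_i$ with
\begin{equation}\label{delta}
\delta\equiv\sigma-1\pmod{(\sigma-1)^2},\qquad g\delta g^{-1}=\chi(g)\delta.
\end{equation}
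Hence $V^*$ has a basis of $g$-eigenvectors made of Jordan chains $x,\delta x,\dots,\delta^{d-1}x$. To the position $a$ of such a chain attach $\beta_a=\langle\xi\rangle$, where $\xi$ is the eigenvalue of $g$ on $\delta^ax$. Put
$$\lambda_s=\sum_{j=1}^sp^{j-1}(u_j-u_{j-1}),\qquad b_a=\sum_{s=1}^i\frac{a_s\lambda_s}{p^s}.$$

\begin{lem}\label{vfun}
We have $\bv(\rho)=\sum_{a\in\mathcal A_i}\bigl(\beta_a+\lceil b_a-\beta_a\rceil\bigr)$.
\end{lem}

\begin{proof}
We make the basis used by Tanno and Yasuda \cite{TY} equivariant. Over $k((t))$, the homomorphism $\rho$ cuts out a field $L$ with group $P_i\rtimes\langle g\rangle$. Let $r'$ be the order of $g$, and let $L_0=k((t^{1/r'}))\subset L_1\subset\dots\subset L_i=L$ be the tower with steps of degree $p$. The upper jumps of $L/L_0$ are $r'u_s$. So its lower jumps are $r'\lambda_s$, and $r'\lambda_s$ is the jump of $L_s/L_{s-1}$ (\cite{Ser}, Chapter IV). Artin--Schreier theory gives $\alpha_s\in L_s$ with
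$$\sigma^{p^{s-1}}\alpha_s=\alpha_s+1,\qquad \nu(\alpha_s)=-\lambda_s/p^s.$$

For $0\le a<p^i$ put $y_a=\prod_s\alpha_s^{a_s}/a_s!$. Applying the factors of $(\sigma-1)^a=\prod_s(\sigma^{p^{s-1}}-1)^{a_s}$ in decreasing order of $s$ gives $(\sigma-1)^ay_a=1$. Hence $\delta^ay_a=1$. The $\lambda_s$ are units of $\ZZ_{(p)}$, so the numbers $\nu(y_a)=-b_a$ are distinct modulo $\ZZ_{(p)}$. Therefore
$$\ker\delta^d=\bigoplus_{a<d}L_0y_a,\qquad
\nu\Bigl(\sum_a c_ay_a\Bigr)=\min_a\bigl(\nu(c_a)-b_a\bigr)\quad(c_a\in L_0).$$
Replace $y_a$ by its projection to the $\chi(g)^{-a}$-eigenspace of $g$. This preserves $\delta^ay_a=1$ and does not decrease $\nu(y_a)$. It changes $y_a$ by an element of $\ker\delta^a$, so it does not increase $\nu(y_a)$ either. Both formulas above therefore remain true.

An equivariant map from the span of a chain $x,\dots,\delta^{d-1}x$ to $\mathcal O_L$ is given by the image $\sum_{a<d}c_ay_a$ of $x$. The conditions on it are $c_a\in t^{\beta_a}k((t))$ and $\nu(c_a)\ge b_a$. A basis of these maps is thus $x\mapsto t^{z_a}y_a$, where $z_a=\beta_a+\lceil b_a-\beta_a\rceil$. Its matrix is triangular with diagonal entries $t^{z_a}$.
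\end{proof}

Put $h_g(w):=\bv(\rho)-\sum_s\kappa(u_s)$. By Lemma \ref{vfun} this depends only on $g$ and $w$, and it is an integer because $\det g=1$.

\begin{prop}\label{mass}
We have $F_G=\sum_{i=0}^m\sum_{[g]}f_{i,g}$, where $[g]$ runs over the $p$-regular classes of $N_i$, $f_{0,g}=q^{n-\age(g)}$, and
$$f_{i,g}=\sum_{w\text{ admissible}}(1-q^{-1})^{|w|}q^{\,n-h_g(w)}\qquad(i\ge1).$$
Increasing $w_s$ by $p^i$ increases $h_g(w)$ by $p^{i-1}\mu_{i-s+1}$. If $D_V\ge p$ and $i\ge1$, then $f_{i,g}$ is a rational function with $f_{i,g}(1)=\varepsilon_i-\varepsilon_{i-1}$.
\end{prop}

\begin{proof}
The group $P_i$ has $[G:N_i]$ conjugates, and there are $\#N_i$ commuting pairs $(g,g')$ with $g$ in a given class of $N_i$. These factors cancel the factor $1/\#G$ in $F_G$. For $i=0$, diagonalizing $g$ gives $\bv(\rho)=\age(g)$. Now Lemma \ref{count} gives the first assertion.

Increasing $w_s$ by $p^i$ increases $\kappa(u_{s+j})$ by $p^{i-1+j}(p-1)$, and increases $\lambda_{s+j}/p^{s+j}$ by the integer $p^{i-1-j}(p^{2j+1}+1)/(p+1)$, for $0\le j\le i-s$. The second assertion follows from Lemma \ref{vfun} and \eqref{digits}.

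If $D_V\ge p$, all $\mu_c$ are positive by Lemma \ref{mubig}. Fix the set $J\ni1$ of indices with $w_s\ne0$. Each such coordinate has $p^{i-1}(p-1)$ admissible values in $(0,p^i]$. So the part of $f_{i,g}$ belonging to $J$ is a sum of $(p^{i-1}(p-1))^{\#J}$ powers of $q$, multiplied by
$$\prod_{s\in J}\frac{1-q^{-1}}{1-q^{-p^{i-1}\mu_{i-s+1}}}.$$
Its value at $q=1$ is $\prod_{s\in J}(p-1)/\mu_{i-s+1}$. The sum over $J$ is $\varepsilon_{i-1}(p-1)/\mu_i=\varepsilon_i-\varepsilon_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stringy}]
If $D_V<p$, then $\mu_1\le0$ and $f_{1,1}$ diverges. Suppose $D_V\ge p$. By Brauer's theorem $N_i$ has $l(N_i)$ $p$-regular classes, so
\begin{equation}\label{est}
F_G(1)=l(G)+\sum_{i=1}^m(\varepsilon_i-\varepsilon_{i-1})\,l(N_i).
\end{equation}
In particular $e_\st(V/P_i)=\varepsilon_i$, and Proposition \ref{ind} gives the sum over blocks. By Lemma \ref{mubig}, $\varepsilon_i\le p^i$, with equality exactly when $i=0$, or $i=1$ and $D_V=p$. The principal block has defect group $P$, so the last assertion follows from Proposition \ref{ind}.
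\end{proof}

\section{The cyclic case of the main theorem}

Here $g=1$, and we write $h=h_1$. The next lemma is due to Yasuda \cite{Y14,Y19}. We include its short proof.

\begin{lem}\label{orderp}
If $V/P_1$ has a crepant resolution, then $D_V=p$.
\end{lem}

\begin{proof}
Finiteness of $F_{P_1}$ gives $D_V\ge p$. Thus $\mathcal A_1$ contains $1$ and at least one further nonzero position. For $0<j<p$, with braces denoting fractional parts,
$$h(j)=\sum_{a\in\mathcal A_1}\Bigl\lceil\frac{aj}p\Bigr\rceil-j=\frac{(D_V-p)j}p+\sum_{a\in\mathcal A_1}\Bigl\{-\frac{aj}p\Bigr\}.$$
If $D_V>p$, this exceeds $j/p+\{-j/p\}=1$. Then $F_{P_1}$ has no term $q^{n-1}$, contrary to Lemma \ref{poly}.
\end{proof}

Suppose that $m\ge2$ and $D_V=p$, that is, $\sum_{a\in\mathcal A_2}\lfloor a/p\rfloor=p$. Then every Jordan block of $P_2$ has size at most $2p$. If $n_a$ denotes the number of blocks of size greater than $p+a$, then
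\begin{equation}\label{part}
n_0\ge n_1\ge\dots\ge n_{p-1},\qquad n_0+\dots+n_{p-1}=p.
\end{equation}
The nontrivial blocks of $P_1$ are $p$ blocks of size $2$. For this group $h(j)=p-j$ when $0<j<p$, so
\begin{equation}\label{FP1}
F_{P_1}=q^n+q^{n-1}+\dots+q^{n-p+1}.
\end{equation}

\begin{prop}\label{orderp2}
If $m\ge2$ and $D_V=p$, then $X=V/P_2$ has no crepant resolution.
\end{prop}

\begin{proof}
Suppose that $Y\to X$ is one.

\emph{Step 1: point counting leaves one case.} Write $w=(j,v)$, so that $\lambda_1=j$, $u_2=pj+v$ and $\lambda_2=(p^2-p+1)j+pv$. Lemma \ref{vfun} gives $h(j,v+p)=h(j,v)+1$. Therefore
$$f_{2,1}=q^n(1-q^{-1})\sum_{j>0,\ p\nmid j}\ \sum_{v=0}^{p-1}q^{-h(j,v)}.$$
By Lemma \ref{poly} and \eqref{FP1}, this is a polynomial. Hence every large integer occurs as $h(j,v)$ in this sum exactly $f_{2,1}(1)=p(p-1)/\mu_2$ times.

There is either a block of size $2p$, or at least two blocks of size greater than $p$. So $D_2\ge p(p-1)$, and $\mu_2=D_2-p+2>p(p-1)/2$. It follows that $\mu_2=p(p-1)$ and $D_2=p^2-2$, and that every large integer occurs once. Since $h(j+p^2,v)=h(j,v)+p\mu_2$, the numbers $h(1,0),\dots,h(1,p-1)$ are distinct. Also $n_0p(p-1)/2\le D_2$ gives $n_0\le2$.

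For $0\le v<p$, Lemma \ref{vfun} gives
$$h(1,v)=\text{const}+\sum_{a=0}^{p-1}n_a\Bigl\lceil\frac{a+v}p\Bigr\rceil-v.$$
Thus $h(1,1)-h(1,0)=n_0-1$, which forces $n_0=2$. By \eqref{part}, $n_{p-1}=0$. If $p\ge3$, then $h(1,2)-h(1,1)=n_{p-1}-1=-1$, so $h(1,2)=h(1,0)$, a contradiction.

Hence $p=2$ and $D_2=2$, and the nontrivial blocks are two blocks of size $3$. In this case
$$h(j,v)=\frac{j+1}2+2\Bigl\lceil\frac{3j+2v}4\Bigr\rceil-j-v>1\qquad(v=0,1).$$
By \eqref{FP1} and Lemma \ref{poly}, $Y$ has exactly one exceptional prime divisor $E$.

\emph{Step 2: two divisors in the remaining case.} We omit the coordinates of the trivial blocks from the notation. A generator $\sigma$ acts by
$$(x_j,y_j,z_j)\mapsto(x_j,\ y_j+x_j,\ z_j+y_j)\qquad(j=1,2).$$
Put $x=x_1$, $s=x_2/x_1$, $V'=\operatorname{Spec}k[V][s]$ and $X'=V'/P_2$. Set
$$\eta=y_2+sy_1,\qquad\theta=z_2+sz_1,\qquad\pi=z_1^2+xz_1.$$
As in the charts of \cite{FL}, $V'/P_1=\operatorname{Spec}k[x,s,y_1,\eta,\pi,\theta]$, and
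$$\omega=dx\wedge ds\wedge dy_1\wedge d\eta\wedge d\pi\wedge d\theta.$$
On this space $\sigma$ fixes $x,s,\eta$, and adds $x$, $y_1^2+xy_1$, $\eta$ to $y_1,\pi,\theta$ respectively. Its fixed locus $x=y_1=\eta=0$ has codimension $3$. So the divisor $x=0$ of $X'$ is crepant over $X$, and it defines the same valuation as $E$.

Next consider the invariants
$$\alpha=(y_1^2+xy_1)/x,\quad\beta=\eta/x,\quad\pi'=\pi+\alpha y_1,\quad\theta'=\theta+\beta y_1,$$
and let $R=k[x,s,\alpha,\beta,\pi',\theta']$. The equations
\begin{align*}
y_1^2+xy_1&=x\alpha,& y_2&=x\beta+sy_1,\\
z_1^2+xz_1&=\pi'+\alpha y_1,& z_2&=\theta'+\beta y_1+sz_1
\end{align*}
show that the elements of $k[V']$ are integral over $R$, and that $[k(V):\operatorname{Frac}R]\le4$. Hence $R$ is a polynomial ring with fraction field $k(X)$, and $k[X']\subseteq R$. In these coordinates
$$\omega=x\,dx\wedge ds\wedge d\alpha\wedge d\beta\wedge d\pi'\wedge d\theta'.$$
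The divisor $E'=\{x=0\}$ of $\operatorname{Spec}R$ therefore has discrepancy $1$, and $\operatorname{ord}_{E'}x=1$. Its centre on $X'$ lies in the image of $x=y_1=y_2=0$, so it has codimension at least $3$.

\emph{Step 3: the contradiction.} The centre $Z$ of $E'$ on $Y$ has codimension at most $2$, as the discrepancy is $1$. It is contracted by $Y\to X$, so $Z\subseteq E$. Both $x_1$ and $x_2$ vanish on $E$. Since $\operatorname{ord}_{E'}x_1=1$, the function $x_1$ is an equation of $E$ in $\mathcal O_{Y,Z}$. Hence $s\in\mathcal O_{Y,Z}$. As $k[X']$ is integral over $k[X][s]$, the map $Y\dashrightarrow X'$ is a morphism near the generic point of $Z$. It contracts $Z$, so it contracts a divisor by van der Waerden purity. This divisor can only be $E$. But $E$ is a divisor on $X'$.
\end{proof}

\section{The general case of the main theorem}

We reduce to Section 4 by passing to stabilizers. The three lemmas below hold over any algebraically closed field $k$. For the lifting of the dilation action and the passage to stabilizers over $\mathbb C$, compare Kaledin \cite{Kal}.

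\begin{lem}\label{extend}
Let a torus $T$ act on $X=V/G$, and let $U\subseteq X$ be an open set meeting every orbit. Every crepant resolution $Y\to U$ extends to a crepant resolution of $X$, to which the action lifts.
\end{lem}

\begin{proof}
Finitely many translates of $U$ cover $X$, so $X$ has finitely many crepant divisors. The divisible group $T(k)$ permutes them, and therefore fixes each. So for a crepant divisor $E$, every weight component $a_\lambda$ of a function $a\in k[X]$ satisfies $\operatorname{ord}_Ea_\lambda\ge\operatorname{ord}_Ea$.

Let $t_j=1+s_j$ be the coordinates on $T$. The pullback of $\phi=a/b\in k(X)$ under the action has the expansion
$$\frac{\sum_\lambda(a_\lambda/b)\,t^\lambda}{\sum_\lambda(b_\lambda/b)\,t^\lambda}\in k(X)[[s]],$$
whose denominator has constant term $1$. If $\phi$ is regular along a prime divisor $E$ of $Y$, so are all the coefficients. For exceptional $E$ this follows from the inequality above. For the other divisors, choose $b$ with $\operatorname{ord}_Eb=0$.

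By normality, the pullback of $\mathcal O_{Y,y}$ lies in $\mathcal O_{Y,y}[[s]]$ for every closed point $y$. By faithful flatness of completion, it lies in $\mathcal O_{T\times Y,(1,y)}$. So the rational action $T\times Y\dashrightarrow Y$ is defined along $\{1\}\times Y$. By properness it is defined over an open set $\Omega\subseteq T\times U$ containing $\{1\}\times U$.

For $a\in T(k)$, let $Y_a\to a^{-1}U$ be the pullback of $Y\to U$ by $a$. If $(a,x)\in\Omega$, the birational map $Y_1\dashrightarrow Y_a$ over $X$ is a morphism above a neighbourhood of $x$. It is an isomorphism there, being proper and crepant between smooth varieties.

Now fix any $x\in X(k)$. On the irreducible set $\{a:ax\in U\}$, consider the equivalence relation ``$Y_a$ and $Y_b$ agree above a neighbourhood of $x$''. By the previous paragraph its classes are open, so there is only one class. The $Y_a$ therefore glue to a crepant resolution of $X$ on which $T(k)$ acts. The action is regular at $1\in T$ by the argument above, and hence everywhere by translation.
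\end{proof}

For a subgroup $Q\subseteq G$, let $\widehat Q$ be the pointwise stabilizer in $G$ of the fixed space $V^Q$. It is normalized by $N_G(Q)$.

\begin{lem}\label{stab}
\begin{enumerate}
\item If $V/G$ has a crepant resolution, so does $V/\widehat Q$.
\item If $Q$ is a $p$-group, every non-modular subgroup $H\subseteq\widehat Q$ normalized by $Q$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $\widehat Q$ is the stabilizer of a general point $x\in V^Q$, and $V/\widehat Q\to V/G$ is \'etale near the image of $x$. Pulling back the resolution and translating by $-x$, we get a crepant resolution of a neighbourhood of the origin in $V/\widehat Q$. Apply Lemma \ref{extend} to the dilations.

(2) We have a $Q$-stable decomposition $V=V^H\oplus[H,V]$. The second summand has no nonzero $Q$-fixed vector, since $V^Q\subseteq V^H$. As $Q$ is a $p$-group, this summand is zero.
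\end{proof}

\begin{lem}\label{group}
Let $P$ be cyclic of order $p^m$, and let $1\le i\le m$.
\begin{enumerate}
\item The centralizer of $P_1$ in $\widehat P_i$ is $P_i$. Its normalizer is $P_i\rtimes C$, where $\chi$ embeds $C$ in $\FF_p^\times$. If $C=1$, then $\widehat P_i=P_i$.
\item If $\sigma$ generates $P_i$, then $C$ acts on $\ker(\sigma-1)^{a+1}/\ker(\sigma-1)^a$ by $\chi^{-a}$, the kernels being taken in $V$.
\item We have $\widehat P_1=P_1$ if $m\ge2$, or $D_V=p$, or $G$ has a normal $p$-complement.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A unipotent element $\sigma\ne1$ has $\ker(\sigma-1)\neq\ker(\sigma^p-1)$. Hence $P_i$ is a Sylow subgroup of $\widehat P_i$. An automorphism of $P_i$ of order prime to $p$ is trivial if it is trivial on $P_1$. By Burnside's transfer theorem, the centralizer of $P_1$ in $\widehat P_i$ therefore has a normal $p$-complement. This complement is trivial by Lemma \ref{stab}(2). The description of the normalizer follows. If $C=1$, the same argument applies to $\widehat P_i$ itself.

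(2) Take $\delta$ as in \eqref{delta} for a generator of $C$. Then $\delta^a$ embeds the given quotient in $V^{P_i}$, on which $C$ acts trivially.

(3) Take $i=1$ and $c\in C$. If $m\ge2$, then $[c,P_2]$ lies in $\widehat P_1$ and centralizes $P_1$, so $[c,P_2]\subseteq P_1$. Thus $c$ normalizes $P_2$ and acts trivially on $P_2/P_1$. As $c$ is $p$-regular, it centralizes $P_2$, and so $c=1$. If $D_V=p$, then (2) gives $1=\det c=\chi(c)^{-p}$, and again $c=1$. If $G$ has a normal $p$-complement, then $\widehat P_1$ is a $p$-group by Lemma \ref{stab}(2).
\end{proof}

\begin{prop}\label{nop2}
If $P$ is cyclic and $V/G$ has a crepant resolution, then $\#P\le p$.
\end{prop}

\begin{proof}
By Lemma \ref{spec} we may take $k=\overline{\FF}_p$. Suppose $m\ge2$. By Lemmas \ref{stab}(1) and \ref{group}(3), $V/P_1$ has a crepant resolution. So $D_V=p$, and \eqref{part} and \eqref{FP1} hold. Replace $G$ by $\widehat P_2$. Then $C_G(P_1)=P_2$ and $N_G(P_1)=P_2\rtimes C$. By Proposition \ref{orderp2} and Lemma \ref{group}(1), $C\ne1$. In particular $p$ is odd.

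\emph{Step 1: $P_1$ is normal in $G$.} We use the classical argument for quadratic action (\cite{Gor}, Section 3.8). Suppose that $P_1=\langle\sigma_1\rangle$ has a different conjugate $\langle\sigma_2\rangle$. Then $L=\langle\sigma_1,\sigma_2\rangle$ is not a $p$-group, so it acts nontrivially on some composition factor $M$ of the $L$-module $V$.

The operators $A_j=\sigma_j-1$ have square zero. So $A_1A_2+A_2A_1$ commutes with both of them and is a scalar on $M$. Hence $\operatorname{End}(M)$ is spanned by $1,A_1,A_2,A_1A_2$, and $\dim M=2$. By Dickson's theorem (\cite{Gor}, Theorem 2.8.4), a subgroup of $\SL(2,\overline{\FF}_p)$ generated by two transvections with different fixed lines contains $-1$ when $p$ is odd.

The kernel of $L$ on $M$ is non-modular, since all subgroups of order $p$ of $L$ are conjugate. So the number of elements of $L$ acting as $-1$ on $M$ is prime to $p$, and one of them centralizes $P_1$. It has even order, contradicting $C_G(P_1)=P_2$. Thus $G=P_2\rtimes C$.

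\emph{Step 2: the ages.} Let $g\in C$ have order $r'>1$. By Lemma \ref{group}(2), its eigenvalues on $V^*$ are $\chi(g)^a$ for $a\in\mathcal A_2$. Any $p-1$ consecutive positions contribute
\begin{equation}\label{run}
\frac{p-1}2\Bigl(1-\frac1{r'}\Bigr)\ge\frac12
\end{equation}
to the age. By \eqref{part}, $\mathcal A_2$ contains either $1,\dots,2p-1$ or two copies of $1,\dots,p$. Hence $\age(g)>1$, and $V/C$ has no crepant resolution by Lemma \ref{poly}. But $V/\widehat C$ has one, say $Y'$. So $\widehat C\ne C$.

The position $p-1$ gives a vector fixed by $C$ and not by $P_2$. Therefore $\widehat C=P_1\rtimes C$. The position $2p-2$ cannot occur, as it would give a vector fixed by $C$ and not by $P_1$. So $n_0(p-2)\ge p$ by \eqref{part}, which implies $n_0(p-1)\ge6$. The space $V^{P_1}$ accounts for the positions $a<p$. By \eqref{run}, the age of $g$ on $V^{P_1}$ is at least $3(1-1/r')$.

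\emph{Step 3: $Y'$ has one exceptional divisor.} Apply Proposition \ref{mass} to $\widehat C$, and consider $f_{1,g}$ for $g$ as in Step 2. In Lemma \ref{vfun}, the positions $0$ of $\mathcal A_1$ contribute the age of $g$ on $V^{P_1}$. Each of the $p$ positions $1$ contributes more than $u_1/p$, because $u_1/p\notin\ZZ_{(p)}$. Also $\kappa(u_1)\le\lceil u_1\rceil\le u_1+1-1/r'$. Hence
$$h_g(u_1)>2(1-1/r')\ge1.$$
So the coefficient of $q^{n-1}$ in $F_{\widehat C}$ comes only from $g=1$, and equals $1$ by \eqref{FP1}. Thus $Y'$ has a single exceptional prime divisor $E$.

\emph{Step 4: an impossible \'etale cover.} This step adapts the usual proof that a group with a crepant resolution is generated by junior elements (see \cite{Gac}). Let $\widetilde E$ be a crepant divisor over $V/P_1$. Let $a\in\ZZ$ be the discrepancy of its restriction to $k(V/\widehat C)$, and let $b$ be the ramification index. The extension is tame, so $1=b(a+1)$. Hence $b=1$ and $a=0$. The restriction is therefore $E$, and $E$ is unramified.

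All other divisors of $Y'$ are unramified because $\widehat C$ is small. By purity of the branch locus, the normalization $\widetilde Y$ of $Y'$ in $k(V/P_1)$ is an \'etale $C$-torsor over $Y'$. It is a crepant resolution of $V/P_1$. Since $C$ acts freely, $\#C$ divides $\#\widetilde Y(\FF_q)$. But \eqref{FP1} gives $\#\widetilde Y(\FF_q)\equiv p\equiv1\pmod{\#C}$, a contradiction.
\end{proof}

\begin{proof}[Proof of the main theorem]
(1) By Lemma \ref{spec} we may take $k=\overline{\FF}_p$. Proposition \ref{nop2} gives $\#P=p$, and finiteness of $F_G$ gives $D_V\ge p$. Put $N=N_G(P)$. By Lemma \ref{poly}, \eqref{est} and Proposition \ref{ind},
$$e(Y)=l(G)+\frac{(p-1)\,l(N)}{D_V-p+1},\qquad\#\Ind(G)=l(G)+(p-1)\,l(N).$$

(2) These formulas show that (a) is equivalent to (c). Lemmas \ref{spec} and \ref{orderp} show that (b) implies (c). Lemmas \ref{group}(3) and \ref{stab}(1), applied over $k$, show that (c) implies (b).

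(3) Put $Z=C_G(P)$. There are $(p-1)/[N:Z]$ classes of elements of order $p$, so
$$\#\Conj(G)=l(G)+\frac{p-1}{[N:Z]}\,l(Z).$$
A class of $N$ contained in $Z$ splits into at most $[N:Z]$ classes of $Z$. If $N\ne Z$, there are also $p$-regular classes of $N$ outside $Z$, so $l(Z)<[N:Z]\,l(N)$. Hence $\#\Conj(G)=\#\Ind(G)$ if and only if $N=Z$. By Burnside's theorem, this means that $G$ has a normal $p$-complement. In that case (b) holds by Lemmas \ref{group}(3) and \ref{stab}(1), so $e(Y)=\#\Ind(G)$.
\end{proof}

\section{Computation of the Euler characteristic}

We first compare the main theorem with two families of explicit resolutions.

\begin{exm}
Let $S_d$ act on $(\mathbb A^2)^d$, where $p\le d<2p$, and let $\pi(d)$ be the number of partitions of $d$. Here $D_V=p(p-1)$, $l(S_d)=\pi(d)-\pi(d-p)$ and $l(N_{S_d}(P))=(p-1)\pi(d-p)$. The main theorem gives $e(Y)=\pi(d)$, the Euler characteristic of the Hilbert scheme of $d$ points in the plane.
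\end{exm}

\begin{exm}
Let $r\mid p-1$ and $D=p-1+r$. Let $G=C_p\rtimes C_r$ act on $\mathbb A^D\times\mathbb A^D$ by $(x,y)\mapsto(cx,y+bx)$, where $b\in\FF_p$ and $c^r=1$. Let $Y$ be the quotient by $G$ of the blowup of $x=0$. For $r=1$ this is the resolution in \cite{FL}. The first chart of $Y$ is an affine space with coordinates
$$x_1^r,\qquad y_1^p-x_1^{p-1}y_1,\qquad x_j/x_1,\qquad y_j-y_1x_j/x_1\qquad(j\ge2).$$
Their Jacobian is a constant multiple of $x_1^{(r-1)+(p-1)-(D-1)}=1$, so $Y$ is a crepant resolution. It is fibred in affine spaces over $\mathbb P^{D-1}$, whence $e(Y)=D$. This agrees with the main theorem, since $D_V=D$, $l(G)=r$ and $\#\Ind(G)=pr$.
\end{exm}

We now allow the Sylow subgroup to be arbitrary.

\begin{proof}[Proof of Theorem \ref{nilp}]
By Lemma \ref{stab}(2), $\widehat P_g\cap H=1$, so $\widehat P_g$ is a $p$-group. It is normalized by $g$, so $[g,\widehat P_g]\subseteq\widehat P_g\cap H=1$. Hence $\widehat P_g=P_g$, and $Y_g$ exists by Lemma \ref{stab}(1). By Lemma \ref{spec} we may now take $k=\overline{\FF}_p$.

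For $a\in H$, let $\theta_a:\Gamma\to\langle a\rangle$ be the homomorphism that factors through $\mathrm{Gal}(K(t^{1/r})/K)$ and sends $\tau$ to $a$. For a $p$-subgroup $R$ centralizing $a$, put
$$F_{R,a}=\frac1{\#R}\sum_{\rho_0:\Gamma\to R}q^{\,n-\bv(\theta_a\rho_0)}.$$

Let $\rho:\Gamma\to G$ and $g=\rho(\tau)$. Then $[g,\rho(W)]\subseteq H\cap\rho(W)=1$, so the image of $\rho$ centralizes $g$. Thus the homomorphisms with $\rho(\tau)=g$ are the products $\theta_g\rho'$, where $\rho':\Gamma\to C_G(g)=C_H(g)\rtimes P_g$ satisfies $\rho'(\tau)=1$.

Fix the projection $\rho_0:\Gamma\to P_g$ of $\rho'$. By Sylow's theorem, the possible restrictions $\rho'|_W$ are the $C_H(g)$-conjugates of $\rho_0|_W$. For each of them, the possible values of $\rho'(\varphi)$ form a coset of the centralizer of $\rho'(W)$ in $C_H(g)$. So there are $\#C_H(g)$ choices of $\rho'$. All of them are conjugate to $\rho_0$ under $C_H(g)$ on the inertia group. Therefore
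\begin{equation}\label{sectors}
F_G=\sum_{[g]}F_{P_g,g}.
\end{equation}

Fix $g$, and let $A\subseteq\langle g\rangle$ be a subgroup. Let $T$ be the torus acting by scalars on each eigenspace of $g$. It contains $A$ and commutes with $P_g$, so it acts on $Y_g$ by Lemma \ref{extend}. By Sumihiro's theorem $Y_g$ is covered by $T$-stable affine open sets, so $Y_g/A$ is a variety. As $A$ is non-modular and preserves $\omega$, the morphism $Y_g/A\to V/(P_g\times A)$ is crepant.

The tame orbifold formula (\cite{GWZ}, Theorem 2.21; see also \cite{Y06}) states that
$$\#_\st(Y_g/A)=\sum_{a\in A}\sum_{j\ge0}q^j\,\#(Z_{a,j}/A)(\FF_q),$$
where $Z_{a,j}$ is the part of the fixed locus $Y_g^a$ on which $a$ has age $j$ on the tangent space. The Euler characteristic of a $T$-variety equals that of its fixed locus \cite{BB}. Hence $e(Y_g^a/A)=e(Y_g^T)=e(Y_g)$. Applying \eqref{sectors} and Theorem \ref{mckay} to $P_g\times A$, we obtain
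$$S\Bigl(\sum_{a\in A}F_{P_g,a}\Bigr)=\#A\cdot e(Y_g).$$

By M\"obius inversion over $A$, the average of $F_{P_g,a}$ over the generators $a$ of $\langle g\rangle$ has $S=e(Y_g)$. Finally, average \eqref{sectors} over the permutations $[g]\mapsto[g^j]$ with $j\in(\ZZ/r\ZZ)^\times$, and apply $S$.
\end{proof}

\begin{rem}
The sum over blocks in Theorem \ref{stringy} does not hold for all finite groups. For the permutation representation of $A_4$ in characteristic $2$, Fan \cite{Fan} computed $e_\st(V/A_4)=10$ and $e_\st(V/C_2^2)=6$, while $kA_4$ is a single block with three simple modules.
\end{rem}

\end{document}
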